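# A short proof of the classification of four-dimensional Ricci shrinkers with half harmonic Weyl curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Wu and Wylie proved that a four-dimensional gradient shrinking Ricci soliton with $\delta W^\pm=0$ is Einstein or a finite quotient of $S^3\times\mathbb R$, $S^2\times\mathbb R^2$ or $\mathbb R^4$. We give a short proof. Two sum-of-squares identities and one integration by parts show that the Ricci tensor is parallel. No earlier classification of solitons under a Weyl curvature condition is used.

## 1. Introduction

A *shrinker* is a complete connected Riemannian manifold $(M,g)$ with a smooth function $f$ such that $\mathrm{Ric}+\nabla^2f=\lambda g$ for a constant $\lambda>0$.

**Theorem** (Wu–Wu–Wylie [WWW]). *Let $(M^4,g,f)$ be an oriented shrinker with $\delta W^+=0$ or $\delta W^-=0$. Then $(M,g)$ is Einstein with $f$ constant, or flat $\mathbb R^4$, or a finite quotient of $S^3\times\mathbb R$ or $S^2\times\mathbb R^2$.*

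**Previous work.** Shrinkers with $W=0$ were classified by Ni–Wallach [NW], Petersen–Wylie [PW2], Zhang [Z] and others. The case $\delta W=0$ is due to Fernández-López–García-Río [FG] and Munteanu–Sesum [MS]. The case $W^\pm=0$ is due to Chen–Wang [CW] and Cao–Chen [CC].

The only proof of the Theorem that I know is the original one, whose key lemmas are quoted unchanged in the recent work of Cao–Xie [CX2]. In the arXiv version, it has three stages.

1. It expresses $W^+$ in terms of the Ricci tensor, using the Cao–Chen $D$-tensor.
2. Following an argument of Catino, it shows that $|W^+|/R$ is weighted subharmonic. This requires the positivity and the zero set of a quartic in four variables. These are obtained from Timofte's criterion for symmetric polynomials, three discriminant computations and an analysis of critical points.
3. If $W^+\equiv0$, it invokes the classification of [CW, CC]. Otherwise it invokes Derdziński's Kähler criterion [D] and a rigidity theorem of Petersen–Wylie [PW1].

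**What is new.** We keep from [WWW] the idea of comparing $W^+$ with $R$. We also keep the relation of stage 1, which we rederive without the $D$-tensor. The rest is replaced as follows.

- Differences of eigenvalues in Hamilton's equation for $W^+$ factor, see (9). This exhibits the quartic as the sum of squares (7), from which its sign and its zeros can be read off. Timofte's criterion and the accompanying case analysis disappear.
- We work with the tensor $W^+/R$ instead of its norm, and find that it is parallel. The splitting then follows directly, without [D] or [PW1]. The zeros of $W^+$ need no special care.
- When $W^+\equiv0$, the same integration by parts applies to $\mathrm{Ric}/R$, by the identity (8). So neither [CW, CC] nor the conformally flat classification is needed.

The integration by parts is a tensor form of a standard argument; compare [NW], where the method is credited to Huisken, and [PW2]. When $r_0=0$, the right side of (7) is a multiple of Hamilton's three-dimensional quartic $P$ [H1], in the form given in [NW].

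## 2. Conventions and standard facts

Write $X=\nabla f$ and $\Delta_f=\Delta-\nabla_X$, and let $R$ be the scalar curvature. We regard $\mathrm{Ric}$ as an endomorphism, so that $\nabla X=\lambda I-\mathrm{Ric}$.

Identify 2-forms with skew endomorphisms by $(Y\wedge Z)V=\langle Z,V\rangle Y-\langle Y,V\rangle Z$. The curvature operator $\mathcal R(Y\wedge Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$ is then the identity on the unit sphere. Put $E=\mathrm{Ric}-\frac R4I$. For $\omega\in\Lambda^+$, the usual curvature decomposition [B] reads $\mathcal R(\omega)=A(\omega)+B(\omega)$, where
$$A(\omega)=W^+(\omega)+\tfrac R{12}\,\omega\in\Lambda^+,\qquad B(\omega)=\tfrac12(E\omega+\omega E)\in\Lambda^-. \tag{1}$$

Scale the metric on $\Lambda^2$ so that $\omega^2=-|\omega|^2I$ for $\omega\in\Lambda^\pm$. Then, for every unit vector $e$,
$$\omega\mapsto\omega e\ \text{ is an isometry from }\Lambda^\pm\text{ onto }e^\perp. \tag{2}$$
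We use Hilbert–Schmidt norms for $\mathrm{Ric}$ on $TM$ and for $W^+$ on $\Lambda^+$.

Besides textbook Riemannian geometry, we use four general facts about shrinkers. None involves a hypothesis on $W$.

**(F1)** Hamilton's identities hold ([H1, H2]; see [CX1, §2] for their soliton form):
$$\nabla R=2\,\mathrm{Ric}\,X,\qquad \Delta_fR=2\lambda R-2|\mathrm{Ric}|^2,$$
$$\langle\Delta_f\mathrm{Ric},\mathrm{Ric}\rangle=2\lambda|\mathrm{Ric}|^2-2\sum_{\alpha\ne\beta}K_{\alpha\beta}\,r_\alpha r_\beta,$$
$$\Delta_fA=2\lambda A-2\,(A^2+2A^\#+B^*B).$$
Here $r_0,\dots,r_3$ are the Ricci eigenvalues, and $K_{\alpha\beta}$ are the sectional curvatures in an orthonormal eigenbasis. The symbol $\#$ denotes the adjugate: $\mathrm{diag}(a_1,a_2,a_3)^\#=\mathrm{diag}(a_2a_3,\,a_3a_1,\,a_1a_2)$.

**(F2)** $R>0$ everywhere, unless $M$ is flat $\mathbb R^4$ [Ch, PRS].

**(F3)** $\int_M|\mathrm{Ric}|^2e^{-f}<\infty$ [MS, Theorem 1.1].

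**(F4)** The soliton is real analytic [I, K]. So if $f$ is not constant, the open set $\Omega=\{X\neq0\}$ is dense.

Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and $\sum_{\rm cyc}$ is the sum over the three such permutations.

## 3. An integration by parts

For a smooth tensor field $T$, define
$$Q(T)=R\,\langle\Delta_fT,T\rangle-|T|^2\,\Delta_fR .$$

**Lemma 1.** *Suppose that $R>0$ and $Q(T)\ge0$ on $M$, and that $\int_M|T|^2e^{-f}<\infty$. Then $Q(T)\equiv0$ and $T/R$ is parallel.*

*Proof.* Put $U=T/R$. Since $R^2\nabla U=R\nabla T-dR\otimes T$, we have
$$R\,\Delta_fT-(\Delta_fR)\,T=e^f\operatorname{div}\big(e^{-f}R^2\nabla U\big).$$
Pair this with $\chi^2Ue^{-f}$, where $\chi$ is a compactly supported Lipschitz function, and integrate by parts:
$$\begin{aligned}
\int\chi^2\Big(\frac{Q(T)}R+R^2|\nabla U|^2\Big)e^{-f}
&=-2\int\chi R\,\langle\nabla_{\nabla\chi}U,T\rangle\,e^{-f}\\
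&\le\int\Big(\tfrac12\chi^2R^2|\nabla U|^2+2|\nabla\chi|^2|T|^2\Big)e^{-f}.
\end{aligned}$$
By completeness, we may take $\chi=1$ on the ball of radius $\rho$ about a fixed point, with $|\nabla\chi|\le1/\rho$ everywhere. Absorb the first term on the right and let $\rho\to\infty$. ∎

## 4. Pointwise identities

In this section we assume $\delta W^+=0$ and work at a point of $\Omega$. Put $e_0=X/|X|$.

**Lemma 2.** *The vector $e_0$ is an eigenvector of $\mathrm{Ric}$. Extend it to an orthonormal eigenbasis $e_0,\dots,e_3$ with eigenvalues $r_0,\dots,r_3$, and define an orthonormal basis $J_1,J_2,J_3$ of $\Lambda^+$ by $J_ie_0=e_i$. In this basis $A=\mathrm{diag}(a_i)$ and $B^*B=\mathrm{diag}(b_i^2)$, where*
$$b_i=\tfrac12\big(r_0+r_i-\tfrac R2\big),\qquad a_i=\tfrac13r_0-b_i. \tag{3}$$

*Proof.* Let $S=\mathrm{Ric}-\frac R6I$. By the second Bianchi identity, $\delta W$ is a nonzero constant multiple of the Cotton tensor
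$$C(Y\wedge Z)=(\nabla_YS)Z-(\nabla_ZS)Y$$
(see [B, Chapter 16]). The splitting $\Lambda^+\oplus\Lambda^-$ is parallel, so $\delta W^+=0$ means that $C$ vanishes on $\Lambda^+$.

Substituting $\mathrm{Ric}=\lambda I-\nabla X$ gives $C(\omega)=-\mathcal R(\omega)X+\frac16\,\omega\nabla R$. Since $\nabla R=2\,\mathrm{Ric}\,X$, the hypothesis becomes
$$\mathcal R(\omega)e_0=\tfrac13\,\omega\,\mathrm{Ric}\,e_0\qquad\text{for all }\omega\in\Lambda^+. \tag{4}$$
The left side is orthogonal to $e_0$, because $\mathcal R(\omega)$ is skew. Hence $\mathrm{Ric}\,e_0$ is orthogonal to every $\omega e_0$. By (2), it is a multiple of $e_0$.

Now (1) gives $B(J_i)e_0=b_ie_i$, and then (4) gives $A(J_i)e_0=a_ie_i$. By (2), $A(J_i)=a_iJ_i$, and the forms $B(J_i)$ are mutually orthogonal with lengths $|b_i|$. ∎

Since $W^+$ is the trace-free part of $A$, every diagonal endomorphism of $\Lambda^+$ satisfies
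$$\langle\mathrm{diag}(s_i),W^+\rangle=\tfrac13\sum_{\rm cyc}(s_i-s_j)(a_i-a_j). \tag{5}$$
By (3), $a_i-a_j=-\frac12(r_i-r_j)$. In particular,
$$|W^+|^2=\tfrac1{12}\sum_{\rm cyc}(r_i-r_j)^2\le|\mathrm{Ric}|^2. \tag{6}$$

**Lemma 3.** *We have*
$$12\,Q(W^+)=\sum_{\rm cyc}(r_i-r_j)^2\Big[\,2r_0^2+(R-2r_k)^2+2(r_i+r_j-r_k)^2\Big]. \tag{7}$$
*If $r_1=r_2=r_3=r$, then*
$$Q(\mathrm{Ric})=2r_0^2\,(r_0-r)^2. \tag{8}$$

*Proof.* By Lemma 2, $A^2+2A^\#+B^*B$ is diagonal with entries $n_i=a_i^2+2a_ja_k+b_i^2$. Because $a_i+b_i$ does not depend on $i$, the differences of these entries factor:
$$\begin{aligned}
n_i-n_j&=(a_i-a_j)(a_i+a_j-2a_k-b_i-b_j)\\
&=2(a_i-a_j)(b_k-b_i-b_j)\\
&=(a_i-a_j)\big(2r_k-\tfrac R2\big).
\end{aligned} \tag{9}$$
So (F1) and (5) give
$$\langle\Delta_fW^+,W^+\rangle=\langle\Delta_fA,W^+\rangle=\tfrac1{12}\sum_{\rm cyc}(r_i-r_j)^2\,(2\lambda+R-4r_k).$$
Together with (6) and the formula for $\Delta_fR$, this yields
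$$12\,Q(W^+)=\sum_{\rm cyc}(r_i-r_j)^2\big[R^2-4Rr_k+2|\mathrm{Ric}|^2\big].$$
The bracket equals
$$2r_0^2+(R-2r_k)^2+2(r_i+r_j-r_k)^2+4(r_j-r_k)(r_k-r_i).$$
The contribution of its last term to the sum is
$$4(r_1-r_2)(r_2-r_3)(r_3-r_1)\sum_{\rm cyc}(r_i-r_j)=0.$$
This proves (7).

For (8), note that $K_{01}+K_{02}+K_{03}=r_0$ and $2(K_{12}+K_{23}+K_{31})=R-2r_0=3r-r_0$. By (F1),
$$\begin{aligned}
\tfrac12Q(\mathrm{Ric})&=|\mathrm{Ric}|^4-R\sum_{\alpha\neq\beta}K_{\alpha\beta}r_\alpha r_\beta\\
&=(r_0^2+3r^2)^2-(r_0+3r)\big(2r_0^2r+r^2(3r-r_0)\big)\\
&=r_0^2(r_0-r)^2.\qquad∎
\end{aligned}$$

## 5. Proof of the Theorem

Reversing the orientation if necessary, assume $\delta W^+=0$. If $f$ is constant, then $g$ is Einstein. So by (F2) and (F4) we may assume that $R>0$ and that $\Omega$ is dense. We first show that $\mathrm{Ric}$ is parallel.

**Case 1: $W^+\equiv0$.** By (6), $r_1=r_2=r_3=r$ on $\Omega$. By (8) and continuity, $Q(\mathrm{Ric})\ge0$ on $M$. Lemma 1 and (F3) show that $\mathrm{Ric}/R$ is parallel and that $r_0(r_0-r)=0$ on $\Omega$.

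Where $r_0=0$, we have $\nabla R=2r_0X=0$. On the open subset of $\Omega$ where $r_0\ne0$, we have $\mathrm{Ric}=\frac R4I$, so $\nabla R=0$ by Schur's lemma. Hence $R$ is constant and $\mathrm{Ric}$ is parallel.

**Case 2: $W^+\not\equiv0$.** By (6), (7) and continuity, $|W^+|\le|\mathrm{Ric}|$ and $Q(W^+)\ge0$ on $M$. Lemma 1 and (F3) show that $Q(W^+)\equiv0$ and that $W^+/R$ is parallel. In particular, $W^+$ vanishes nowhere.

So at each point of $\Omega$ the numbers $r_1,r_2,r_3$ are not all equal. One of them, say $r_1$, differs from both of the others. The terms $k=2,3$ of (7) then force
$$r_0=0,\qquad r_2=r_3=\tfrac R2,\qquad r_1=0.$$
Hence $\nabla R=2r_0X=0$, so $R$ is constant and $W^+$ is parallel. Moreover $0=\Delta_fR=2\lambda R-R^2$, so $R=2\lambda$. Thus on $\Omega$ the endomorphism $\nabla X=\lambda I-\mathrm{Ric}$ is $\lambda$ times the orthogonal projection onto the plane field
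$$\mathcal D=\ker\mathrm{Ric}=\operatorname{span}(X,J_1X).$$

Since $a_1\ne a_2=a_3$, the unit form $J_1$ spans a simple eigenspace of the parallel tensor $W^+$. So, after a local choice of sign, $J_1$ is parallel. It preserves $\mathcal D$ because $J_1^2=-I$. For every vector $Y$, we therefore have
$$\nabla_YX\in\mathcal D,\qquad\nabla_Y(J_1X)=J_1\nabla_YX\in\mathcal D.$$
So $\mathcal D$ is parallel. Hence $\mathrm{Ric}$ is parallel on $\Omega$, and by continuity on $M$.

**Conclusion.** In both cases $\nabla\mathrm{Ric}=0$ and $\mathrm{Ric}\,X=\frac12\nabla R=0$. Differentiating the second equation gives $\mathrm{Ric}\circ(\lambda I-\mathrm{Ric})=0$. By de Rham's theorem, the universal cover of $M$ is a product $N^m\times F^{4-m}$ with $\mathrm{Ric}_N=\lambda g_N$ and $\mathrm{Ric}_F=0$.

Here $m\geq2$ because $R>0$, and $m\le3$ because $\mathrm{Ric}\,X=0$ with $X\not\equiv0$. Einstein manifolds of dimension at most three have constant curvature. So the cover is $S^m\times\mathbb R^{4-m}$ with $m\in\{2,3\}$.

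The lift of $f$ has Hessian $\lambda g_F$, so it equals $\frac\lambda2|x-x_0|^2+c$, where $x$ is the Euclidean coordinate. The deck group preserves the compact minimum set $S^m\times\{x_0\}$ of this function and acts properly discontinuously. It is therefore finite. ∎
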